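# A one-page proof of the high-rank gap theorem for Type-I domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun Gao recently proved that a holomorphic map preserving the Shilov boundaries of Type-I bounded symmetric domains splits off an identity block when the target has small codimension. We give a one-page proof that uses only Taylor's formula, the rank of a Gram matrix, the maximum principle and Harnack's inequality in the disc. We then show that the proof localizes, which gives the same conclusion for $C^2$ CR maps defined on an open piece of the Shilov boundary.

## 1. Introduction

Vectors are rows. We write $A^*$ for the conjugate transpose, $\|A\|$ for the operator norm, and $|A|$ for the Euclidean norm of a vector or matrix. For $r\le s$, the Type-I domain and its Shilov boundary are
$$
\Omega_{r,s}=\{Z\in M_{r,s}(\mathbb C):\|Z\|<1\},\qquad
S_{r,s}=\{Z\in M_{r,s}(\mathbb C):ZZ^*=I_r\}.
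$$
Throughout, $s>r\ge1$, $s'\ge r'$ and $k\ge 0$ are integers with
$$
s'-r'<(k+1)(s-r)\qquad\text{and}\qquad d:=r'-kr>0. \tag{1}
$$
We abbreviate $\Omega=\Omega_{r,s}$, $S=S_{r,s}$ and $n=s-r$.

**Theorem 1** (Gao [G2, Theorem 1.1]). *Let $U$ be a connected open neighborhood of $\overline\Omega$, and let $F:U\to M_{r',s'}(\mathbb C)$ be holomorphic with $F(S)\subset S_{r',s'}$. Then there are constant unitary matrices $P,Q$ such that*
$$
PF(Z)Q^*=\begin{pmatrix}I_d&0\\0&F_0(Z)\end{pmatrix}\qquad(Z\in U),
$$
*where $F_0:U\to M_{kr,\,kr+s'-r'}(\mathbb C)$ is holomorphic and satisfies*
$$
F_0(S)\subset S_{kr,\,kr+s'-r'},\qquad F_0(\Omega)\subset\overline\Omega_{kr,\,kr+s'-r'}.
$$

Gao's statement also assumes $r\ge2$, $k\ge1$ and $k(s-r)\le s'-r'$, which we do not need. For $k=0$ the conclusion means that $F$ is constant. The size $d$ is optimal, as shown by the map $I_d\oplus Z\oplus\dots\oplus Z$ padded with zero columns [G2, Remark 1.2].

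**Previous work.** Kim and Zaitsev [KZ] used moving frames to prove that local smooth CR embeddings $S_{r,s}\to S_{r',s'}$ are standard when $r\ge2$ and $s'-r'<2(s-r)$. Gao [G1] obtained the block decomposition for every $k$ for local smooth CR maps with $r=1$ and $s\ge3$, using rational extension and polarization. She then proved Theorem 1 in [G2], and to my knowledge that is the only previous proof. It polarizes the boundary equation, constructs and factors a matrix-valued multiplier, and applies the Hopf lemma on a family of discs built from automorphisms of $\Omega$. As noted in [G2, Remark 5.3], that argument does not by itself give a local theorem.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2, which is complete in itself. The outline, a dimension count at one boundary point followed by a Hopf-type argument, is Gao's. Counting orthogonal vectors in a Levi identity also appears in [KZ, §4], and the derivation of Hopf's lemma from Harnack's inequality is classical. The simplification comes from two observations.

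1. *One direction is enough.* It suffices to bound the rank of one Hermitian matrix, formed from the radial derivative of $F$ at the point $E=(I_r,0)$.
2. *The rows decouple.* That matrix is a sum of $r$ terms, one for each row of $Z$. Moving that row alone, on an ordinary sphere, shows that its term has rank at most $k$.

Section 3 compares the two proofs. Section 4, which is not needed for Theorem 1, proves the following local version. It appears to be new for $r\ge2$, apart from the embeddings covered by [KZ].

**Theorem 2.** *Let $M\subset S$ be nonempty, open and connected, and let $f:M\to S_{r',s'}$ be a CR map of class $C^2$. Then there are constant unitary matrices $P,Q$ such that $PfQ^*=I_d\oplus f_0$, where $f_0:M\to S_{kr,\,kr+s'-r'}$ is a CR map of class $C^2$.*

## 2. Proof of Theorem 1

We first recall why $\|F\|\le1$ on $\Omega$. By the singular value decomposition, any $Z\in\Omega$ has the form $R_1(\operatorname{diag}(\lambda_1,\dots,\lambda_r),0)R_2$ with $R_1,R_2$ unitary and $|\lambda_a|<1$. The same expression lies in $S$ when all $|\lambda_a|=1$. For unit vectors $v,w$, the maximum principle in each $\lambda_a$ therefore gives $|vF(Z)w^*|\le1$.

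Let $E=(I_r,0)\in S$. For $1\le a\le r$ put
$$
C=F(E),\qquad A_a=\frac{\partial F}{\partial z_{aa}}(E),\qquad H_a=\tfrac12\,(A_aC^*+CA_a^*),
$$
and let $H=H_1+\dots+H_r$. This is a Hermitian $r'\times r'$ matrix.

**Step 1: $\operatorname{rank}H\le kr$.**

Fix $a$. For small $x\in\mathbb C^n$, let $Z(x)$ be obtained from $E$ by changing only row $a$: replace its diagonal entry by $\sqrt{1-|x|^2}$ and its last $n$ entries by $x_1,\dots,x_n$. The rows remain orthonormal, so $Z(x)\in S$. With $B_j=\frac{\partial F}{\partial z_{a,r+j}}(E)$, Taylor's formula gives
$$
F(Z(x))=C+\sum_{j=1}^n x_jB_j+q(x)-\tfrac12|x|^2A_a+o(|x|^2),
$$
where $q$ is a homogeneous quadratic polynomial in $x$ that does not involve $\bar x$.

Insert this in $FF^*=I_{r'}$ and compare the coefficients of $1$, $x_i$ and $x_i\bar x_j$. The term $q$ contributes to none of them, so
$$
CC^*=I_{r'},\qquad B_iC^*=0,\qquad B_iB_j^*=\delta_{ij}H_a .
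$$
Stack $C,B_1,\dots,B_n$ vertically to form a matrix $X$ with $s'$ columns. Then $XX^*=\operatorname{diag}(I_{r'},H_a,\dots,H_a)$, and hence
$$
r'+n\operatorname{rank}H_a=\operatorname{rank}XX^*\le s'.
$$
By (1), $\operatorname{rank}H_a\le k$. Summing over $a$ gives $\operatorname{rank}H\le kr$.

**Step 2: if $vH=0$ and $w=vC$, then $vF\equiv w$ and $wF^*\equiv v$ on $\Omega$.**

We may assume $|v|=1$, so that $|w|=1$. The function
$$
u(Z)=1-\operatorname{Re}\bigl(vF(Z)w^*\bigr)
$$
is pluriharmonic and nonnegative on $\Omega$. It satisfies
$$
u(E)=0,\qquad \frac{d}{dt}\Big|_{t=1}u(tE)=-\operatorname{Re}\sum_{a=1}^r vA_aC^*v^*=-vHv^*=0 .
$$
Thus $u(tE)=o(1-t)$. Harnack's inequality for $\zeta\mapsto u(\zeta E)$ on the unit disc gives
$$
0\le u(0)\le\frac{1+t}{1-t}\,u(tE)\longrightarrow0\qquad(t\nearrow1).
$$
So $u(0)=0$, and $u\equiv0$ on $\Omega$ by the minimum principle. Expanding the squares and using $\|F\|\le1$, we get
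$$
|vF-w|^2\le2u=0,\qquad |wF^*-v|^2\le2u=0 .
$$

**Step 3: the block form.**

By Step 1 there are orthonormal vectors $v_1,\dots,v_d$ with $v_iH=0$. The vectors $w_i=v_iC$ are also orthonormal, because $CC^*=I_{r'}$. Complete the two families to orthonormal bases $(v_i)$ of $\mathbb C^{r'}$ and $(w_j)$ of $\mathbb C^{s'}$, and let $P$ and $Q$ have these bases as rows.

The $(i,j)$ entry of $PFQ^*$ is $v_iFw_j^*$. By Step 2 it equals $\delta_{ij}$ whenever $i\le d$ or $j\le d$. Hence $PFQ^*=I_d\oplus F_0$ on $\Omega$, and on $U$ by the identity theorem. The block $F_0$ has size $kr\times(kr+s'-r')$. It inherits from $F$ the properties $F_0F_0^*=I$ on $S$ and $\|F_0\|\le1$ on $\Omega$. ∎

## 3. Comparison with the earlier proof

Both proofs use the bound $\|F\|\le1$. The other ingredients of [G2] are removed or replaced as follows.

| Ingredient of [G2] | In Section 2 |
|---|---|
| Complexification of $S$, implicit and inverse function theorems, and construction of multipliers $\mathcal M_{Z,\overline W}:M_r\to M_{r'}$ (Proposition 2.2) | Not needed |
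| Levi identity on the whole complex tangent space (Lemma 2.3) | A Taylor expansion on a sphere |
| An $rr'\times rr'$ block matrix and the factorization $\mathcal M_{Z_0}(T)=\sum_\mu A_\mu TA_\mu^*$ (Lemma 4.1) | The bound $\operatorname{rank}H_a\le k$, with no factorization |
| A null space annihilating $\mathcal M_{Z_0}(T)$ for every $T$ (Lemma 5.1) | The kernel of the single matrix $H$ |
| Automorphisms of $\Omega$, a disc through every point, its boundary derivative, and the Hopf lemma for superharmonic functions (Proposition 5.2) | Harnack's inequality on the one disc $\zeta E$, and the minimum principle |

In particular, we never compare derivatives of $F$ that belong to different rows of $Z$. The multiplier and its factorization encode those mixed terms, and the theorem does not depend on them.

## 4. The local theorem

To localize Section 2, we extend $f$ to the part of $\Omega$ near a point of $M$. We follow the classical method of combining polynomial approximation with analytic discs (see [BP]). Here the discs can be written down explicitly.

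**Lemma 3.** *Let $M_0$ be a neighborhood in $S$ of a point $p\in S$. There is an open Euclidean ball $V$ centered at $p$ such that every matrix-valued holomorphic polynomial $g$ satisfies*
$$
\sup_{\overline\Omega\cap V}\|g\|\le\sup_{M_0}\|g\|.
$$

*Proof.* We claim that for each $Z\in\overline\Omega$ there is a polynomial map $\gamma:\mathbb C\to M_{r,s}(\mathbb C)$ with $\gamma(0)=Z$ and
$$
\gamma(\zeta)\in S,\qquad|\gamma(\zeta)-Z|^2=r-|Z|^2\qquad\text{for }|\zeta|=1. \tag{2}
$$
Since $|p|^2=r$, the boundary of this disc lies in $M_0$ when $Z$ is close to $p$. The maximum principle for $g\circ\gamma$ then proves the lemma.

To prove the claim, we may assume by the singular value decomposition that $Z=(\operatorname{diag}(\lambda_1,\dots,\lambda_r),0)$ with $0\le\lambda_a\le1$. Let $e_1,\dots,e_s$ be the standard basis of $\mathbb C^s$. For $a=r,r-1,\dots,1$ in turn, set
$$
W_a=\lambda_ae_a+\sqrt{1-\lambda_a^2}\;y_a,
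$$
where $y_a$ is a unit vector in $\operatorname{span}(e_{a+1},\dots,e_s)$ orthogonal to $W_{a+1},\dots,W_r$. Such a vector exists because $s-a>r-a$.

The rows $W_a$ are orthonormal. They form a matrix $W\in S$ with $W_{aa}=\lambda_a$ and $W_{ab}=0$ for $b<a$. Hence $\gamma(\zeta)=(\zeta^{\,b-a}W_{ab})_{a,b}$ is a polynomial map with $\gamma(0)=Z$. For $|\zeta|=1$, the matrix $\gamma(\zeta)$ is $W$ multiplied on both sides by diagonal unitary matrices, so it lies in $S$. Also $|\gamma(\zeta)-Z|^2=\sum_a(1-\lambda_a^2)$. This proves (2). ∎

We use one cited result, the Baouendi–Treves approximation theorem ([BT]; see [BCH, Theorem II.1.1] for the $C^m$ version):

> A CR function of class $C^m$ on a smooth generic submanifold of $\mathbb C^N$ is, on some neighborhood of each point, the limit in $C^m$ of a sequence of holomorphic polynomials.

Here *generic* means that each tangent space spans $\mathbb C^N$ over $\mathbb C$. The manifold $S$ is generic. Indeed, the vectors $ZK$ with $K^*=-K$ are tangent to $S$ at $Z$, and their complex span is $Z\,M_{s,s}(\mathbb C)=M_{r,s}(\mathbb C)$.

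*Proof of Theorem 2.*

**Extension.** Fix $p\in M$, and choose holomorphic polynomials $g_\nu$ converging to $f$ in $C^2$ near $p$. Since $S$ is generic, each $\partial/\partial z_{ab}$ acts on holomorphic functions, along $S$, as a smooth complex vector field tangent to $S$. So the $g_\nu$ and their complex derivatives of order at most two converge uniformly on a neighborhood $M_0\subset M$ of $p$.

By Lemma 3, applied to differences, they converge uniformly on the convex set $\overline\Omega\cap V$ for some ball $V$ centered at $p$. Shrink $V$ so that $S\cap V\subset M_0$. The limit $F=\lim g_\nu$ has the following properties.

- It is continuous on $\overline\Omega\cap V$, holomorphic on $\Omega\cap V$, and equal to $f$ on $S\cap V$.
- It satisfies $\|F\|\le1$, by Lemma 3.
- On $\overline\Omega\cap V$ it equals a holomorphic polynomial of degree at most two plus $o(|Z-p|^2)$. This holds because Taylor's formula with integral remainder passes to the limit.

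**The argument of Section 2.** After a unitary change of the source columns, we may assume $E\in M$. Take the extension $F$ at $p=E$. Step 1 applies without change and gives $\operatorname{rank}H\le kr$.

Let $v$ be a unit vector with $vH=0$, and let $w=vC$. In Step 2, use the disc $\zeta\mapsto(1-\varepsilon+\varepsilon\zeta)E$, $|\zeta|<1$, which lies in $\Omega\cap V$ for small $\varepsilon>0$. Harnack's inequality gives $u((1-\varepsilon)E)=0$, so $u\equiv0$ on the connected set $\Omega\cap V$. Hence $vF=w$ there, and $vf=w$ on $S\cap V$ by continuity.

**Propagation along $M$.** Let $M_1$ be the interior in $M$ of the set where $vf=w$. We have just shown that $M_1$ is nonempty. Let $p\in M$ lie in its closure, take $g_\nu$, $V$ and $F$ at $p$ as above, and choose $p_1\in M_1\cap V$.

The polynomials $vg_\nu-w$ tend to zero uniformly on a neighborhood of $p_1$ in $S$. By Lemma 3 at $p_1$, we have $vF=w$ on a nonempty open subset of $\Omega\cap V$. The identity theorem and continuity then give $vf=w$ on $S\cap V$, so $p\in M_1$. Since $M$ is connected, $M_1=M$.

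Thus $vf=w$ on all of $M$, and also $wf^*=vff^*=v$. The choice of bases in Step 3 now gives $PfQ^*=I_d\oplus f_0$. The block $f_0$ is a $C^2$ CR map with $f_0f_0^*=I_{kr}$. ∎
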